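\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\hypersetup{hidelinks}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Ent}{\mathcal H}
\newcommand{\HH}{\dim_{\mathrm H}}
\newcommand{\UB}{\overline{\dim}_{\mathrm B}}
\newcommand{\LB}{\underline{\dim}_{\mathrm B}}
\newcommand{\hd}{\mathsf h}
\newcommand{\Fi}{\mathsf J}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\title{Dimensions of affine fractal interpolation graphs and of their linear images without an inverse theorem}
\author{Claude}
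\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ma\l{}ysz's formula for the Hausdorff and box dimensions of all linear images of the graph of a vector-valued affine fractal interpolation function. The hypotheses and conclusions are unchanged. The original lower bound rests on Hochman's multidimensional inverse theorem for entropy. We use instead a zero--one law for the conditional variance of time given a projection with a random slope. If the variance vanishes, the projection retains all the entropy of the coding. If it is positive, we change one remote symbol of the slope and expand to first order, which shows that the projection has full entropy dimension. Beyond basic measure theory, the proof needs only the ergodic theorem and three textbook facts about entropy.
\end{abstract}

\section{Introduction}
An affine fractal interpolation function $f:[0,1]\to\R^n$ is specified by finitely many interpolation points and one vertical factor $s_i$ for each interval between them~\cite{ba}. Ma\l{}ysz~\cite[Theorem~1]{mal} found the dimension of its graph and of every linear image of the graph. His formula holds for all positive factors, and for signed or zero factors under a rank condition. We restate it as Theorem~\ref{main} and give a new, self-contained proof.

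For scalar functions the graph formula is due to B\'ar\'any, Rams and Simon~\cite{brs}, who rely on the work of B\'ar\'any, Hochman and Rapaport~\cite{bhr}. Ren and Shen~\cite{rs} proved a parallel formula for vector-valued Weierstrass functions, and Ma\l{}ysz~\cite{mal2} has since treated interpolation surfaces. All these proofs depend on inverse theorems for the entropy of convolutions.

The difficulty in Theorem~\ref{main} is a lower bound for the projections $(t,z)\mapsto z+at$ of a homogeneous self-affine set in $\R\times\R^r$. The proof in~\cite{mal} establishes H\"older regularity of a stationary measure on slopes, deduces exponential separation of cylinders, and extracts a convolution with negligible entropy growth. It then applies Hochman's inverse theorem in $\R^d$~\cite{hoch}. The subspaces supplied by that theorem require an induction on the target dimension, with estimates uniform over all their complements. None of these steps is needed here. We code the point $(T,Z)$ by the future of a Bernoulli sequence and the slope $\zeta$ by its past, as in Ledrappier~\cite{led}, and study $Y=Z+\zeta T$ in three steps.

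First, the conditional variance of $T$, given $Y$ and the past, is either almost surely zero or almost surely positive. In the former case $Y$ and the past determine the code, and the chain rule gives the entropy of $Y$. This is a simple instance of the projection entropy of Feng and Hu~\cite{fh}. The same computation with Gaussian noise appears for self-similar measures in~\cite{wt}.

Second, positive variance provides a weight $\xi$ that has mean zero on the fibres of $Y$, while $\xi T$ has mean close to one on most fibres. The measure weighted by $\xi$ projects to zero. Changing a remote past symbol moves the slope and barely changes $\xi$. The first-order term in the slope is the gradient of the projection weighted by $\xi T$, so this gradient is small after smoothing. All $r$ directions are handled at once. This is Lemma~\ref{flat}, the new part of the proof. De Bruijn's identity turns it into full entropy dimension; for this use of Fisher information see~\cite{gs}.

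Third, one count on the coding tree converts entropy into Hausdorff dimension, both for the set and for its projection at every slope. It is a form of the local entropy averages of Hochman and Shmerkin~\cite{hs}. Related arguments for Weierstrass graphs are given by Keller~\cite{kel} and Liu~\cite[Lemma~3.5]{liu}.

The closest precedent for the second step is the work of Wu~\cite{wu}, who gains entropy from the fibres of a projection by passing to a nearby direction. Li, Pan, Tong and Xu~\cite{lptx} and Li, Pan and Zhang~\cite{lpz} apply this idea to nonconformal systems. These arguments use fibres of positive dimension and a multiscale entropy increase theorem. Moreover, \cite{lpz} assumes a simple Lyapunov spectrum, which fails here for $r\ge2$. We use only the variance of the fibres at unit scale. Comparing a measurable function at two codes that differ far from the origin also recalls the exponential drift of Benoist and Quint~\cite{bq}. Conditional variances play a different role in the variance summation method of Kittle and Kogler~\cite{kk}.

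Section~\ref{upper} proves the upper bound. It keeps the two stopping rules of~\cite{mal} and controls both by one series. Section~\ref{homsec} contains the three steps above. The elementary reductions in Sections~\ref{permsec} and~\ref{imagesec} are those of~\cite{mal}, included with proofs. The other results of that paper, on exact dimensionality and exceptional parameters, are neither used nor reproved.

\section{Statement and special cases}\label{statement}
Take $N\ge2$, points $0=t_0<\dots<t_N=1$, values $y_0,\dots,y_N\in\R^n$ and factors $s_0,\dots,s_{N-1}\in(-1,1)$. Put $b_i=t_{i+1}-t_i$, $a_i=|s_i|$ and $T_i(t)=t_i+b_it$. The contraction principle gives a unique continuous $f:[0,1]\to\R^n$ with $f(t_i)=y_i$ and
\[
 f(T_i(t))=s_if(t)+(1-t)(y_i-s_iy_0)+t(y_{i+1}-s_iy_N)
 \qquad(0\le i<N,\ 0\le t\le1).
\]
Its graph is denoted by $G$. The \emph{normalized interpolant} is $h(t)=f(t)-(1-t)y_0-ty_N$. With $u_i=h(t_i)$ and $\Delta_i=u_{i+1}-u_i$, it satisfies $h(0)=h(1)=0$ and
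\begin{equation}\label{heq}
 h(T_i(t))=u_i+\Delta_it+s_ih(t).
\end{equation}
The \emph{residual space} is $E=\operatorname{span}\{u_i\}=\operatorname{span}\{\Delta_i\}$, and $r=\dim E$. Solving \eqref{heq} by iteration from the zero function shows that $h$ takes values in $E$. We write $\widetilde G\subset\R\times E$ for the graph of $h$.

\begin{definition}[The exponents]
Put $J=\{i:s_i\ne0\}$ and $A(x)=\sum_{i\in J}a_i^x$. For an integer $j\ge0$, let $D_j$ be the solution $\beta\ge1$ of
\begin{equation}\label{Ddef}
 \max\Big\{\sum_{i=0}^{N-1}b_i^\beta,\ \sum_{i\in J}a_i^{\min(\beta,j)}b_i^{\max(\beta-j,0)}\Big\}=1.
\end{equation}
\end{definition}
The left side is continuous and strictly decreasing in $\beta$. It is at least one at $\beta=1$ and at most one at $\beta=j+1$. Thus $D_j$ is well defined and $1\le D_j\le j+1$. If $A(1)\le1$, every $D_j$ equals one. If $A(1)>1$, let $q>1$ solve $A(q)=1$. Then for $j\ge1$,
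\begin{equation}\label{Dcases}
 D_j=\begin{cases}
 q,& q\le j,\\
 j+\delta,& q>j,\ \text{ where }\delta>0\text{ solves }\sum_{i\in J}a_i^jb_i^\delta=1.
 \end{cases}
\end{equation}
The \emph{rank condition} is
\begin{equation}\label{rank}
 W=E,\qquad\text{where}\quad
 W=\operatorname{span}\{(b_k-s_k)\Delta_i-(b_i-s_i)\Delta_k:i,k\in J\}.
\end{equation}

\begin{theorem}[Ma\l{}ysz {\cite[Theorem 1]{mal}}]\label{main}
\leavevmode\par\noindent\textup{\textbf{(a) The graph.}}
One always has $\UB G\le D_r$. If $A(1)\le1$ or \eqref{rank} holds, then
\[
 \HH G=\LB G=\UB G=D_r.
\]
\textup{\textbf{(b) Linear images.}}
For a linear map $\Pi:\R\times\R^n\to\R^m$ put
\[
 j=\dim\Pi(\{0\}\times E),\qquad g=\dim\operatorname{aff}\{\Pi(t_i,y_i):0\le i\le N\}.
\]
Then $g\in\{j,j+1\}$ and $\UB\Pi(G)\le\min\{D_j,g\}$. If $A(1)\le1$ or \eqref{rank} holds, then
\[
 \HH\Pi(G)=\LB\Pi(G)=\UB\Pi(G)=\min\{D_j,g\}.
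\]
When all $s_i$ are positive, the equalities in \textup{(a)} and \textup{(b)} hold for arbitrary interpolation values.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1]{mal}}]\label{generic}
If no $s_i$ vanishes and $\sum_is_i\ne1$, then \eqref{rank} holds, and hence so do the equalities of Theorem~\ref{main}.
\end{corollary}
\begin{proof}
We have $\sum_kb_k=1$ and $\sum_k\Delta_k=0$. For fixed $i$, the generators of $W$ therefore add up to $(1-\sum_ks_k)\Delta_i$. So $W$ contains every $\Delta_i$.
\end{proof}
Positive factors satisfy either $A(1)\le1$ or $\sum_is_i>1$. The last sentence of Theorem~\ref{main} thus follows from the rest of the theorem.

For example, take four equal widths, the values $0,e_1,e_2,e_3,0$ in $\R^3$, and all factors equal to $1/2$. Then $r=3$ and $q=2$. The graph and the range have dimension $2$, and each coordinate graph has dimension $D_1=3/2$.

\section{Upper bound}\label{upper}
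For a word $w=i_1\dots i_k$ over $\{0,\dots,N-1\}$, possibly empty, put $T_w=T_{i_1}\circ\dots\circ T_{i_k}$. Let $a_w,b_w,s_w$ be the products of the corresponding numbers along $w$. Induction on \eqref{heq} gives vectors $u_w,\Delta_w\in E$ with $\Delta_\varnothing=0$ and
\begin{equation}\label{piece}
 h(T_w(t))=u_w+\Delta_wt+s_wh(t),\qquad \Delta_{wi}=b_i\Delta_w+s_w\Delta_i.
\end{equation}

\begin{proposition}[Covering bound]\label{cover}
If $r\ge1$, then $\UB\widetilde G\le D_r$.
\end{proposition}
\begin{proof}
Let $\widetilde G_w$ be the part of $\widetilde G$ over $T_w([0,1])$. By \eqref{piece} its diameter is at most $b_w+|\Delta_w|+2a_w\|h\|_\infty$, and $\Delta_w=\sum_{w=w'iw''}s_{w'}b_{w''}\Delta_i$. Hence, with $C$ independent of $w$,
\[
 \diam\widetilde G_w\le Cc_w,\qquad c_w:=\sum_{w=w'w''}a_{w'}b_{w''}\ge b_w.
\]
The last sum runs over the $|w|+1$ ways of cutting $w$ in two.

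Fix $\beta>D_r$ and put $\alpha=\min(\beta,r)$. By \eqref{Ddef}, the sums $\sum_ib_i^\beta$ and $\sum_ia_i^\alpha b_i^{\beta-\alpha}$ are both at most some $\vartheta<1$. Therefore
\[
 \sum_{|w|=k}c_w^\alpha b_w^{\beta-\alpha}
 \le(k+1)^\alpha\sum_{|w'|+|w''|=k}a_{w'}^\alpha b_{w'}^{\beta-\alpha}\,b_{w''}^\beta
 \le(k+1)^{\alpha+1}\vartheta^k,
\]
and the sum $\Sigma=\sum_wc_w^\alpha b_w^{\beta-\alpha}$ over all words is finite. Let $0<\varepsilon<1$.

If $\beta\le r$, at most $\Sigma\varepsilon^{-\beta}$ words have $c_w>\varepsilon$. Stop each infinite sequence at its first prefix with $c_w\le\varepsilon$. This covers $\widetilde G$ by at most $N\Sigma\varepsilon^{-\beta}$ pieces of diameter at most $C\varepsilon$.

If $\beta>r$, stop at the first prefix with $b_w\le\varepsilon$, so that $b_w>\varepsilon\min_ib_i$. The piece $\widetilde G_w$ has width $b_w$, so $O((c_w/b_w)^r)$ cubes of side $b_w$ in $\R\times E$ cover it. Since $(c_w/b_w)^r=b_w^{-\beta}\,c_w^rb_w^{\beta-r}$, the total number of cubes is $O(\Sigma\varepsilon^{-\beta})$.

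In both cases $\UB\widetilde G\le\beta$. Now let $\beta\downarrow D_r$.
\end{proof}

\section{A homogeneous projection theorem}\label{homsec}
This section is independent of the interpolation data. Let $r\ge1$, $M\ge2$ and $0<\rho<S<1$, and consider the maps
\[
 \mathcal S_i(t,z)=(x_i+\rho t,\ d_i+v_it+Sz),\qquad 1\le i\le M,
\]
of $\R\times\R^r$. Their attractor $\Lambda$ consists of the limits of $\mathcal S_{\omega_1}\circ\dots\circ\mathcal S_{\omega_n}(0,0)$ along all sequences of symbols. Logarithms are natural. Put
\[
 Q=\frac{\log M}{\log(1/S)},\qquad \kappa=\frac{\log S}{\log\rho}\in(0,1),\qquad \lambda=\frac\rho S\in(0,1).
\]

\begin{theorem}\label{hom}
Assume that the intervals $x_i+\rho[0,1]$ lie in $[0,1]$ and have disjoint interiors, and that the vectors $v_i-v_{i'}$ span $\R^r$. Then
\begin{enumerate}
\item $\HH\{z+at:(t,z)\in\Lambda\}\ge\min(r,Q)$ for every $a\in\R^r$;
\item $\HH\Lambda\ge\kappa Q+(1-\kappa)\min(r,Q)$.
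\end{enumerate}
\end{theorem}

\paragraph{Plan of the proof.}
We project with a random slope. Lemma~\ref{zeroone} leaves two cases. The mean entropy dimension of the projection is $Q$ in the first (Lemma~\ref{zerovar}) and $r$ in the second (Lemmas~\ref{flat} and~\ref{posvar}). Either way it is at least $\min(r,Q)$, and we need not know which case occurs. Lemma~\ref{tube} and the ergodic theorem then give both parts of the theorem.

\subsection{Three facts about entropy}
If a random vector $X$ in $\R^r$ has density $\psi$, its differential entropy and Fisher information are $\hd(X)=-\int\psi\log\psi$ and $\Fi(X)=\int|\nabla\psi|^2/\psi$. We use them only for sums of a bounded vector and an independent Gaussian vector, where both are finite. Let $I$ be a random variable with $M$ values, and write $H$ for Shannon entropy. The following facts are classical~\cite{ct,dct}.
\begin{enumerate}
\item[(E1)] \emph{Symmetry of mutual information.} $\hd(X)-\hd(X\mid I)=H(I)-H(I\mid X)$.
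\item[(E2)] \emph{Fano's inequality.} If some function of $X$ equals $I$ with probability $1-p$, then $H(I\mid X)\le-p\log p-(1-p)\log(1-p)+p\log M$.
\item[(E3)] \emph{De Bruijn's identity.} If $Y$ is bounded and $\Gamma$ is an independent standard Gaussian vector, then $\frac d{ds}\hd(Y+\sqrt s\,\Gamma)=\frac12\Fi(Y+\sqrt s\,\Gamma)$ for $s>0$.
\end{enumerate}
The last identity is the heat equation followed by an integration by parts. Since $\hd(cX)=\hd(X)+r\log c$ and $\Fi(cX)=c^{-2}\Fi(X)$ for $c>0$, it can be written as
\begin{equation}\label{debruijn}
 -\varepsilon\frac d{d\varepsilon}\,\hd(Y/\varepsilon+\Gamma)=r-\Fi(Y/\varepsilon+\Gamma).
\end{equation}

\subsection{The random slope and a zero--one law}
Let $\PP$ be the uniform Bernoulli measure on $\Omega=\{1,\dots,M\}^{\mathbb Z}$, and let $(\sigma\omega)_n=\omega_{n+1}$. We call $\omega^-=(\omega_n)_{n\le0}$ the \emph{past} and $(\omega_n)_{n\ge1}$ the \emph{future}. The symbols $\PP^+$ and $\E^+$ denote probability and expectation over the future, with the past held fixed. Define bounded random variables by
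\[
 (T,Z)=\lim_{n\to\infty}\mathcal S_{\omega_1}\circ\dots\circ\mathcal S_{\omega_n}(0,0),\qquad
 \zeta=\frac1S\sum_{n\ge0}\lambda^nv_{\omega_{-n}},\qquad Y=Z+\zeta T.
\]
The point $(T,Z)\in\Lambda$ depends only on the future, and $0\le T\le1$. The slope $\zeta$ depends only on the past. From $(T,Z)=\mathcal S_{\omega_1}(T\circ\sigma,Z\circ\sigma)$ and $S\,\zeta\circ\sigma=v_{\omega_1}+\rho\zeta$ we get
\begin{equation}\label{rec}
 T=x_{\omega_1}+\rho\,T\circ\sigma,\qquad Y=d_{\omega_1}+\zeta x_{\omega_1}+S\,Y\circ\sigma.
\end{equation}
The symbols $\omega_1,\dots,\omega_n$ confine $T$ to a \emph{time interval} of length $\rho^n$. These $M^n$ intervals have disjoint interiors.

Let $\F$ be the $\sigma$-algebra generated by $\omega^-$ and $Y$, and put $V=\Var(T\mid\F)$.

\begin{lemma}[Zero--one law]\label{zeroone}
Either $V=0$ almost surely or $V>0$ almost surely.
\end{lemma}
\begin{proof}
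The $\sigma$-algebra $\sigma^{-1}\F$ is generated by $\omega^-$, $\omega_1$ and $Y\circ\sigma$. By \eqref{rec} it contains $\F$, and $\Var(T\mid\sigma^{-1}\F)=\rho^2\,V\circ\sigma$. The law of total variance gives $V\ge\rho^2\,\E[V\circ\sigma\mid\F]$. Hence $V\circ\sigma=0$ almost surely on $\{V=0\}$. Since $\sigma$ preserves $\PP$ and is ergodic, this event has probability zero or one.
\end{proof}

Let $\Gamma$ be a standard Gaussian vector in $\R^r$, independent of $\omega$, and let $\varphi$ be its density. For $\varepsilon>0$ put $X_\varepsilon=Y/\varepsilon+\Gamma$. Given the past, $X_\varepsilon$ has density
\[
 \psi_\varepsilon(x)=\E^+\varphi(x-Y/\varepsilon).
\]
We measure the entropy of the projection at scale $\varepsilon$ by
\[
 \Ent(\varepsilon)=\hd(X_\varepsilon\mid\omega^-)=-\E\log\psi_\varepsilon(X_\varepsilon).
\]

\subsection{Vanishing variance}
\begin{lemma}[No loss of entropy]\label{zerovar}
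If $V=0$ almost surely, then $\Ent(S^k)/k\to\log M$ as $k\to\infty$.
\end{lemma}
\begin{proof}
By \eqref{rec}, given $\omega^-$ and $\omega_1$, the vector $X_\varepsilon$ is a translate of $(S/\varepsilon)\,Y\circ\sigma+\Gamma$. The pair $(\omega^-,\omega_1)$ is the past of $\sigma\omega$, so $\hd(X_\varepsilon\mid\omega^-,\omega_1)=\Ent(\varepsilon/S)$. Applying (E1) for each past and averaging, we obtain
\begin{equation}\label{chain}
 \Ent(\varepsilon)-\Ent(\varepsilon/S)=\log M-H(\omega_1\mid\omega^-,\,Y+\varepsilon\Gamma).
\end{equation}

A point belongs to at most two time intervals of length $\rho^n$, so the law of $T$ has no atoms. Hence $T$ almost surely determines $\omega_1$. Since $V=0$, it follows that for almost every past, $\omega_1$ is $\PP^+$-almost surely a Borel function of $Y$. Fix such a past and $\eta>0$. By inner regularity there are disjoint nonempty compact sets $B_1,\dots,B_M$ with $\PP^+(Y\in B_{\omega_1})>1-\eta$. For small $\varepsilon$, the set nearest to $Y+\varepsilon\Gamma$ is $B_{\omega_1}$ with probability greater than $1-2\eta$. By (E2) and bounded convergence, the last term of \eqref{chain} tends to zero with $\varepsilon$. Now sum \eqref{chain} over $\varepsilon=S,S^2,\dots,S^k$.
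\end{proof}

\subsection{Positive variance}
For a scalar or vector function $\Phi(x)$ that also depends on the past, write
\[
 \|\Phi\|=\E\int_{\R^r}|\Phi(x)|\,dx.
\]

\begin{lemma}[The smoothed projection is flat]\label{flat}
If $V>0$ almost surely, then $\|\nabla\psi_\varepsilon\|\to0$ as $\varepsilon\to0$.
\end{lemma}
\begin{proof}
In this proof $C$ denotes constants that depend only on the maps $\mathcal S_i$.

\emph{1. A weight with zero projection.}
For a bounded random variable $\xi$ on $\Omega$ put
\[
 K_\varepsilon\xi(x)=\E^+[\xi\,\varphi(x-Y/\varepsilon)].
\]
Thus $K_\varepsilon1=\psi_\varepsilon$ and $\|\nabla K_\varepsilon\xi\|\le C\,\E|\xi|$. Both $Y$ and the past are $\F$-measurable, so $K_\varepsilon\xi=K_\varepsilon\E[\xi\mid\F]$ for almost every past. Fix $\eta>0$ and take
\[
 \xi=\frac{T-\E[T\mid\F]}{V+\eta}.
\]
Then $|\xi|\le1/\eta$, $\E[\xi\mid\F]=0$ and $\E[\xi T\mid\F]=V/(V+\eta)$. Consequently
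\begin{equation}\label{weight}
 K_\varepsilon\xi=0\quad\text{almost surely},\qquad
 \|\nabla\psi_\varepsilon-\nabla K_\varepsilon(\xi T)\|\le C\,\E\frac\eta{V+\eta}.
\end{equation}
The last bound does not involve $\varepsilon$, and it tends to zero with $\eta$ because $V>0$. It remains to prove that $\|\nabla K_\varepsilon(\xi T)\|\to0$ for fixed $\eta$.

\emph{2. Changing one symbol of the past.}
For $n\ge0$ and $1\le i\le M$, let $\tau_{n,i}:\Omega\to\Omega$ add $i$ modulo $M$ to the coordinate $\omega_{-n}$. This map preserves $\PP$ and leaves the future unchanged. It satisfies
\[
 Y\circ\tau_{n,i}=Y+\lambda^ne_iT,\qquad e_i=(v_{\omega_{-n}+i}-v_{\omega_{-n}})/S,
\]
where $e_i$ depends only on $\omega_{-n}$. Moreover,
\begin{equation}\label{remote}
 \E|\xi\circ\tau_{n,i}-\xi|\to0\qquad(n\to\infty).
\end{equation}
Indeed, this is clear for functions of finitely many coordinates. They are dense in $L^1(\PP)$, and each $\tau_{n,i}$ acts isometrically on that space.

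Put $\theta=\lambda^n/\varepsilon$. The identity $K_\varepsilon\xi=0$ holds almost surely at the changed past as well, where it reads
\begin{equation}\label{moved}
 \E^+\big[(\xi\circ\tau_{n,i})\,\varphi(x-Y/\varepsilon-\theta e_iT)\big]=0.
\end{equation}

\emph{3. First-order expansion.}
Replacing $\xi\circ\tau_{n,i}$ by $\xi$ changes the left side of \eqref{moved} by at most $\E|\xi\circ\tau_{n,i}-\xi|$ in the norm $\|\cdot\|$. Taylor's formula gives
\[
 \int|\varphi(x-y)-\varphi(x)+y\cdot\nabla\varphi(x)|\,dx\le C|y|^2\qquad(y\in\R^r).
\]
Apply this with $y=\theta e_iT$. After the replacement, the left side of \eqref{moved} equals
\[
 K_\varepsilon\xi-\theta\,e_i\cdot\nabla K_\varepsilon(\xi T)
\]
up to an error of norm at most $C\theta^2/\eta$. The first term vanishes by \eqref{weight}, so
\[
 \theta\,\|e_i\cdot\nabla K_\varepsilon(\xi T)\|\le\E|\xi\circ\tau_{n,i}-\xi|+C\theta^2/\eta.
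\]
For each of the $M$ values of $\omega_{-n}$, the vectors $e_1,\dots,e_M$ span $\R^r$ by hypothesis. Hence $|y|\le C\sum_i|e_i\cdot y|$ for all $y\in\R^r$, and
\[
 \|\nabla K_\varepsilon(\xi T)\|\le\frac C\theta\sum_{i=1}^M\E|\xi\circ\tau_{n,i}-\xi|+\frac{C\theta}\eta.
\]
Fix $\theta_0>0$. For small $\varepsilon$ choose $n$ so that $\lambda\theta_0<\theta\le\theta_0$. Then $n\to\infty$ as $\varepsilon\to0$, and \eqref{remote} gives $\limsup_{\varepsilon\to0}\|\nabla K_\varepsilon(\xi T)\|\le C\theta_0/\eta$. Finally let $\theta_0\downarrow0$.
\end{proof}

\begin{lemma}[Full entropy dimension]\label{posvar}
If $V>0$ almost surely, then $\Ent(\varepsilon)/\log(1/\varepsilon)\to r$ as $\varepsilon\to0$.
\end{lemma}
\begin{proof}
Put $U_\varepsilon=-\nabla\psi_\varepsilon(X_\varepsilon)/\psi_\varepsilon(X_\varepsilon)$. Then $\E|U_\varepsilon|=\|\nabla\psi_\varepsilon\|$, and $\E|U_\varepsilon|^2$ is the Fisher information of $\psi_\varepsilon$ averaged over the past. Since $\nabla\varphi(x)=-x\varphi(x)$, Bayes' formula gives $U_\varepsilon=\E[\Gamma\mid\omega^-,X_\varepsilon]$. By the Cauchy--Schwarz and Jensen inequalities and Lemma~\ref{flat},
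\[
 (\E|U_\varepsilon|^2)^2\le\E|U_\varepsilon|\cdot\E|U_\varepsilon|^3\le\|\nabla\psi_\varepsilon\|\cdot\E|\Gamma|^3\to0.
\]
Integrate \eqref{debruijn} for each past and average. This yields
\[
 \Ent(\varepsilon)-\Ent(1)=\int_\varepsilon^1(r-\E|U_u|^2)\,\frac{du}u=(r-o(1))\log(1/\varepsilon).\qedhere
\]
\end{proof}

\subsection{From entropy to Hausdorff dimension}
Put $R=2+\diam Y(\Omega)$. For $k\ge1$ define
\[
 \mm_k(\omega)=\PP^+\{\omega':|Y(\omega')-Y(\omega)|\le RS^k\},
\]
where $\omega'$ ranges over the sequences with the same past as $\omega$. If $n\ge0$ and $\omega_i=\omega'_i$ for all $i\le n$, then \eqref{rec} gives
\begin{equation}\label{scale}
 Y(\omega')-Y(\omega)=S^n\big(Y(\sigma^n\omega')-Y(\sigma^n\omega)\big).
\end{equation}
In particular $M^{-k}\le\mm_k\le1$. For $\varepsilon=S^k$, restricting the integral that defines $\psi_\varepsilon$ to the event in the definition of $\mm_k$ gives
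\[
 \psi_\varepsilon(X_\varepsilon)\ge(2\pi)^{-r/2}e^{-(|\Gamma|+R)^2/2}\,\mm_k.
\]
Thus $-\E\log\mm_k\ge\Ent(S^k)-O(1)$, and Lemmas~\ref{zeroone}, \ref{zerovar} and~\ref{posvar} imply
\begin{equation}\label{balls}
 \liminf_{k\to\infty}\frac{\E\log\mm_k}{\log S^k}\ge\min(r,Q).
\end{equation}

Once $k$ and a past are fixed, a \emph{cylinder of level $l$} is a set of sequences with this past and prescribed symbols $\omega_1,\dots,\omega_{kl}$. Its \emph{children} are the $M^k$ cylinders of level $l+1$ inside it.

\begin{lemma}[Mass in a thin tube]\label{tube}
Fix $k\ge1$, a past and $a\in\R^r$. Let $0\le j\le n$ satisfy $|a-\zeta|\lambda^{kj}\le S^k$. Let $F$ be a Borel subset of a cylinder of level $j$, with $\PP^+(F)>0$, whose image under $Z+aT$ has diameter at most $S^{kn}$. Then some $\omega\in F$ satisfies
\[
 \PP^+(F)\le M^{-kj}\prod_{l=j}^{n-1}\mm_k(\sigma^{kl}\omega).
\]
\end{lemma}
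\begin{proof}
Start from the cylinder $C_j\supset F$. For $j\le l<n$, let $N_l$ be the number of children of $C_l$ that meet $F$, and let $C_{l+1}$ be a child whose intersection with $F$ has the largest measure. Then
\[
 0<\PP^+(F)\le N_j\cdots N_{n-1}\,\PP^+(F\cap C_n)\le M^{-kj}\prod_{l=j}^{n-1}N_lM^{-k}.
\]
Choose $\omega\in F\cap C_n$. Since $Y=Z+aT+(\zeta-a)T$, for $j\le l<n$ every $\omega'\in F\cap C_l$ satisfies
\[
 |Y(\omega')-Y(\omega)|\le S^{kn}+|a-\zeta|\rho^{kl}\le2S^{k(l+1)}.
\]
By \eqref{scale}, $Y$ varies by at most $(R-2)S^{k(l+1)}$ on each child of $C_l$. So all $N_l$ children that meet $F$ lie in
\[
 \{\omega'\in C_l:|Y(\omega')-Y(\omega)|\le RS^{k(l+1)}\}.
\]
Again by \eqref{scale}, this set has relative measure $\mm_k(\sigma^{kl}\omega)$ in $C_l$. Hence $N_lM^{-k}\le\mm_k(\sigma^{kl}\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hom}]
Let $0<\gamma<\min(r,Q)$. By \eqref{balls} we can fix $k$ with $\E\log\mm_k\le\gamma\log S^k$. Since $\sigma^k$ is ergodic, Birkhoff's theorem gives
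\[
 \frac1n\sum_{l=0}^{n-1}\log\mm_k(\sigma^{kl}\omega)\to\E\log\mm_k\qquad\text{almost surely}.
\]
By the theorems of Fubini and Egorov, we can fix a past and a Borel set $\Omega_0$ of sequences with this past such that $\PP^+(\Omega_0)>0$ and the convergence is uniform on $\Omega_0$. Subtracting the sum of length $j$ from the sum of length $n$, we see that every $F\subset\Omega_0$ as in Lemma~\ref{tube} satisfies
\begin{equation}\label{mass}
 \PP^+(F)\le M^{-kj}S^{k(n-j)\gamma}e^{o(n)}=S^{k(jQ+(n-j)\gamma)}e^{o(n)}.
\end{equation}
The error term is uniform in $F$ and in $j\le n$. For a closed ball of small diameter $u$, we take $n$ with $S^{k(n+1)}<u\le S^{kn}$.

(1) Fix $j$ with $|a-\zeta|\lambda^{kj}\le S^k$, and a cylinder $C_j$ of level $j$ with $\PP^+(\Omega_0\cap C_j)>0$. Push the restriction of $\PP^+$ to $\Omega_0\cap C_j$ forward by $Z+aT$. By \eqref{mass}, the resulting measure gives each ball of diameter $u$ mass at most $u^{\gamma-o(1)}$, uniformly as $u\to0$. By the mass distribution principle, the projection of $\Lambda$ has Hausdorff dimension at least $\gamma$.

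(2) Push the restriction of $\PP^+$ to $\Omega_0$ forward by $(T,Z)$. Take $a=0$ and $j=\lfloor\kappa n\rfloor$, so that $|\zeta|\lambda^{kj}\le S^k$ for small $u$. Since $\rho^{kj}\ge S^{kn}\ge u$, the time projection of a ball of diameter $u$ meets at most three time intervals of length $\rho^{kj}$. Apply \eqref{mass} in each of the corresponding cylinders. The ball has mass at most $u^{\kappa Q+(1-\kappa)\gamma-o(1)}$, and so $\HH\Lambda\ge\kappa Q+(1-\kappa)\gamma$.

In both parts let $\gamma\uparrow\min(r,Q)$.
\end{proof}

\section{Unequal ratios via permutation blocks}\label{permsec}
We return to the notation of Section~\ref{statement}. Words with prescribed letter counts are a standard source of homogeneous subsystems; see for example~\cite{ps}. That they inherit the rank condition was observed in~\cite[Section~5]{mal}.

\begin{proposition}[Lower bounds]\label{lower}
Let $r\ge1$, and assume that $A(1)\le1$ or that \eqref{rank} holds. Then
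\[
 \HH\widetilde G\ge D_r,\qquad
 \HH\{h(t)+at:0\le t\le1\}\ge\min(r,D_r)\quad\text{for every }a\in E.
\]
\end{proposition}
\begin{proof}
Both sets are connected. Neither is a point, because $h$ vanishes at $0$ and $1$ but not identically. So both have dimension at least one, which settles the case $A(1)\le1$.

Now assume $A(1)>1$ and \eqref{rank}. Then $J$ has at least two elements. For a positive probability vector $(p_i)_{i\in J}$ put
\[
 H_p=-\sum_{i\in J}p_i\log p_i,\qquad \chi_t=-\sum_{i\in J}p_i\log b_i,\qquad \chi_v=-\sum_{i\in J}p_i\log a_i.
\]
Suppose that $H_p>\chi_v$. Jensen's inequality gives $H_p-\chi_t\le\log\sum_{i\in J}b_i\le0$, so $\chi_t>\chi_v$.

For an integer $\ell\ge1$, consider the words over $J$ in which each letter $i$ occurs exactly $m_i=2\lceil\ell p_i\rceil$ times. Call them blocks, and let $M$ be their number. By \eqref{piece}, each block $w$ gives a map
\[
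 (t,z)\mapsto(T_w(t),\ u_w+\Delta_wt+s_wz)
\]
that sends $\widetilde G$ into itself. As $\widetilde G$ is closed and contains the origin, it contains the attractor of these maps. Their time intervals have disjoint interiors. They share the ratios $\rho=\prod_ib_i^{m_i}$ and $S=\prod_ia_i^{m_i}$, the signs disappearing because each $m_i$ is even. By Stirling's formula,
\[
 \frac1{2\ell}\big(\log M,\ \log(1/\rho),\ \log(1/S)\big)\to(H_p,\chi_t,\chi_v)\qquad(\ell\to\infty).
\]
Thus $\rho<S$ for large $\ell$. For distinct $i,k\in J$ there are two blocks of the form $wik$ and $wki$, and \eqref{piece} gives
\[
 \Delta_{wik}-\Delta_{wki}=s_w\big[(b_k-s_k)\Delta_i-(b_i-s_i)\Delta_k\big],\qquad s_w\ne0.
\]
By \eqref{rank} these differences span $E\cong\R^r$, so Theorem~\ref{hom} applies. As $\ell\to\infty$ we have $Q\to H_p/\chi_v$ and $\kappa\to\chi_v/\chi_t$. Therefore
\begin{align}
 \HH\{h(t)+at:0\le t\le1\}&\ge\min(r,H_p/\chi_v),\label{lowrange}\\
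 \HH\widetilde G&\ge H_p/\chi_t+(1-\chi_v/\chi_t)\min(r,H_p/\chi_v).\label{lowgraph}
\end{align}

We choose the weights according to \eqref{Dcases}. For $p_i=a_i^q$ we have $H_p=q\chi_v>\chi_v$. The right side of \eqref{lowrange} is then $\min(r,q)=\min(r,D_r)$. If $q\le r$, the right side of \eqref{lowgraph} is $q=D_r$. If $q>r$, use $p_i=a_i^rb_i^\delta$ in \eqref{lowgraph} instead, with $\delta=D_r-r$. Then $H_p=r\chi_v+\delta\chi_t>r\chi_v\ge\chi_v$, and the right side is $r+\delta=D_r$.
\end{proof}

\section{Proof for all linear images}\label{imagesec}
\begin{proof}[Proof of Theorem~\ref{main}]
Write $\Pi(t,y)=tv+Ly$, and put $z_0=Ly_0$ and $z_*=v+L(y_N-y_0)$. Then
\begin{equation}\label{image}
 \Pi(t,f(t))=z_0+Lh(t)+tz_*.
\end{equation}
By \eqref{heq}, $Lh$ is the normalized interpolant of the points $(t_i,Lu_i)$ with the factors $s_i$. Its residual space is $L(E)$, of dimension $j$, and its rank condition reads $L(W)=L(E)$. This is a consequence of \eqref{rank}.

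The vectors $\Pi(t_i,y_i)-z_0=Lu_i+t_iz_*$ include $0$ and $z_*$, for $i=0$ and $i=N$. Their affine span is therefore $L(E)+\R z_*$. So $g=j$ if $z_*\in L(E)$, and $g=j+1$ otherwise.

If $j=0$, then $\Pi(G)$ is a point or a segment, of dimension $g=\min\{D_0,g\}$. Let $j\ge1$. By \eqref{image}, $\Pi(G)$ is an affine image of the graph of $Lh$ and lies in an affine space of dimension $g$. Proposition~\ref{cover}, applied to $Lh$, gives $\UB\Pi(G)\le\min\{D_j,g\}$.

Now assume that $A(1)\le1$ or that \eqref{rank} holds, and apply Proposition~\ref{lower} to $Lh$. If $z_*\notin L(E)$, the linear map $(t,z)\mapsto z+tz_*$ is injective on $\R\times L(E)$. Then $\Pi(G)$ is a bi-Lipschitz copy of the graph of $Lh$, and $\HH\Pi(G)\ge D_j$. If $z_*\in L(E)$, the second bound of the proposition with $a=z_*$ gives $\HH\Pi(G)\ge\min(j,D_j)$. In both cases
\[
 \min\{D_j,g\}\le\HH\Pi(G)\le\LB\Pi(G)\le\UB\Pi(G)\le\min\{D_j,g\}.
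\]
This proves (b). For the identity map we have $j=r$ and $g=r+1\ge D_r$, which gives (a). Positive factors were dealt with after Corollary~\ref{generic}.
\end{proof}
For a single map $\Pi$ the proof used only $L(W)=L(E)$ in place of \eqref{rank}. So it also gives this refinement, which is noted in~\cite{mal}.

\end{document}
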